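\documentclass{llncs}

\usepackage{amssymb,amsmath}
\newtheorem{observation}{Observation}

\newcommand{\conn}{{\rm conn}}
\newcommand{\cyc}{{\rm cyc}}
\newcommand{\odd}{{\rm odd}}
\newcommand{\minor}{{\rm minor}}

\begin{document}

\title{Enumeration and Maximum Number of \\ Minimal Vertex Sets in Graphs: \\ A General Bound below $2^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\pagestyle{plain}
\maketitle

\begin{abstract}
Bounds of the form $c^n$ with $c<2$ on the number of minimal connected vertex covers, minimal connected dominating sets and similar sets in an $n$-vertex graph have mostly been proved one problem at a time. We prove such a bound for a whole logic. Consider any first-order property of a vertex set $X$ in which every block of quantifiers leaves at most one variable free. The formula may also refer to the components and cycles of $G[X]$ and $G-X$, and to the minors of $G[X]$. We show that there is an $\varepsilon>0$ such that every graph has at most $(2-\varepsilon)^n$ minimal and at most $(2-\varepsilon)^n$ maximal sets with this property, and that they can be enumerated in time $O((2-\varepsilon)^n)$. This breaks the $2^n$ barrier for maximal irredundant sets, for minimal connected feedback vertex sets, and for maximal induced subgraphs in any minor-closed class. The theorem becomes false if a quantifier may leave two variables free. We also raise the lower bound on the maximum number of minimal feedback vertex sets from $1.5926^n$ to $1.6219^n$, and that for minimal connected dominating sets from $1.4890^n$ to $1.5276^n$.
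\end{abstract}

\section{Introduction}\label{sec:intro}

Moon and Moser~\cite{MoonM65} proved that only $3^{n/3}$ of the $2^n$ vertex subsets of a graph can be minimal vertex covers. Exponential savings over $2^n$ have since been obtained for minimal dominating sets~\cite{FGPS08}, minimal feedback vertex sets~\cite{FGPR08}, minimal subset feedback vertex sets~\cite{FHKPV14} and maximal induced bipartite subgraphs~\cite{BMS05}. Connectivity makes such bounds harder to prove. Golovach, Heggernes and Kratsch~\cite{GHK18} showed that there are at most $1.8668^n$ minimal connected vertex covers. For minimal connected dominating sets, the first bound below $2^n$ was $O(2^{(1-\varepsilon)n})$ for some $\varepsilon>10^{-50}$, due to Lokshtanov, Pilipczuk and Saurabh~\cite{LPS18}. Abu-Khzam et al.~\cite{AFGLM22} later obtained $O(1.9896^n)$. For maximal irredundant sets, bounds have been given for chordal graphs~\cite{GKLS19} and claw-free graphs~\cite{GKS19}, and the optimization problems can be solved faster than $2^n$~\cite{Irr11}. To our knowledge, the enumeration problem has remained open on general graphs. Each of these results has its own proof, which raises the question of which properties admit a bound below $2^n$ at all.

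We answer this question with a sufficient condition that can be read off the definition of the property. Take a first-order sentence about a vertex set $X$ in which every block of quantifiers leaves at most one variable free. The sentence may ask whether two vertices lie in the same component of $G[X]$ or of $G-X$, whether these graphs have cycles or odd cycles, and whether $G[X]$ has a given minor. We show that the solutions can be partitioned into $O((2-\varepsilon)^n)$ intervals of the subset lattice, where $\varepsilon>0$ depends only on the sentence (Theorem~\ref{thm:partition}). It follows that there are at most $(2-\varepsilon)^n$ minimal solutions and at most $(2-\varepsilon)^n$ maximal ones. Enumerating them, counting all solutions, and finding a solution of optimum weight take time $O((2-\varepsilon)^n)$ (Theorem~\ref{thm:main}). All the problems named above are covered, and so is any Boolean combination of their defining conditions. The restriction on the quantifiers cannot be dropped: with two free variables there can be $2^{n-o(n)}$ minimal solutions. We also improve the lower bounds of~\cite{FGPR08} and~\cite{AFGLM22} for two of the problems.

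The constant $\varepsilon$ that comes out of our proof is tiny, and we make no attempt to optimize it. In particular, we do not improve the numerical upper bounds known for individual problems.

Two general tools for beating $2^n$ on subset problems should be compared with ours. Monotone local search~\cite{FGLS19} requires that there are at most $c^kn^{O(1)}$ solutions of size $k$, which already fails for minimal dominating sets. The method of Fomin, Todinca and Villanger~\cite{FTV15} finds optimal induced subgraphs of bounded treewidth, but does not bound the number of maximal ones. The work closest to our proof comes from circuit complexity. Following Calabro, Impagliazzo and Paturi~\cite{CIP09}, Impagliazzo, Matthews and Paturi~\cite{IMP12} gave a randomized algorithm that partitions the Boolean cube into $(2-\varepsilon)^n$ subcubes on which a given constant-depth circuit with $O(n)$ gates is constant. The purely first-order part of our theorem is essentially an application of their approach, although we have not seen it used for these enumeration problems. Section~\ref{sec:local} gives a short deterministic proof of what we need from it. Connectivity and minors are beyond the reach of small constant-depth circuits, and the new steps, in Sections~\ref{sec:comp} and~\ref{sec:minor}, show how to branch until they become local.

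\section{Preliminaries}\label{sec:defs}

Graphs are finite, simple and undirected. The input graph is $G$, its vertex set is $V$, and $n=|V|$. For $X\subseteq V$, the subgraph induced by $X$ is $G[X]$, and $G-X=G[V\setminus X]$. An \emph{instance} consists of $G$ and a fixed number of further relations on $V$, each of fixed arity. These can describe terminals, colors, distances in $G$, or hyperedges of bounded size.

We use first-order formulas that speak about an instance and a set $X\subseteq V$. The \emph{atoms} are the following:
\begin{itemize}
\item $X(x)$, which says that $x\in X$; equality; adjacency $E(x,y)$; and the further relations of the instance;
\item $\conn(x,y)$, which says that $x$ and $y$ lie in the same component of $G[X]$;
\item $\cyc(x)$, which says that $x$ lies on a cycle of $G[X]$;
\item $\odd(x)$, which says that $x$ lies in a non-bipartite component of $G[X]$;
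\item the three analogous atoms for $G-X$;
\item $\minor_H$, for any fixed graph $H$, which says that $H$ is a minor of $G[X]$.
\end{itemize}
Formulas are built from atoms by Boolean connectives and by the following rule: if $\theta$ is a formula, then so is $\exists y_1\ldots\exists y_r\,\theta$, \emph{provided that at most one variable is free in the result}. Universal blocks are obtained by negation. Such formulas are called \emph{one-dimensional}, after Hella and Kuusisto~\cite{HK14}. Given a one-dimensional sentence $\varphi$, a \emph{solution} is a set $X$ for which $\varphi$ holds. Minimality and maximality always refer to inclusion. For fixed $\varphi$, one can test in polynomial time whether $X$ is a solution, using~\cite{RS95} for the minor atoms.

For example, connected vertex covers are the solutions of
$$\forall x\forall y\,\big[\big(E(x,y)\to X(x)\vee X(y)\big)\wedge\big(X(x)\wedge X(y)\to\conn(x,y)\big)\big].$$
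A set $X$ is \emph{irredundant} if the closed neighborhood of each $v\in X$ contains a vertex that is dominated by no other vertex of $X$. Write $N(x,y)$ for $x=y\vee E(x,y)$. The irredundant sets are the solutions of $\forall v\,[X(v)\to\exists w\,(N(v,w)\wedge\neg\tau(w))]$, where
$$\tau(w)=\exists y\exists z\,\big(y\neq z\wedge X(y)\wedge X(z)\wedge N(w,y)\wedge N(w,z)\big).$$
In the same way one can count neighbors in $X$ up to any constant, or forbid finitely many induced subgraphs.

\medskip
Our algorithms branch on single vertices. A \emph{state} is a pair $(S,F)$ of disjoint subsets of $V$. The vertices of $S$ are \emph{selected}, those of $F$ are \emph{free}, and all others are \emph{discarded}. The \emph{interval} of the state is $\{X\mid S\subseteq X\subseteq S\cup F\}$. It is convenient to describe a search tree by following one of its branches. We imagine a hidden set $X$, drawn uniformly at random from the interval. To \emph{query} a free vertex is to learn whether it belongs to $X$, and to select or discard it accordingly. After any sequence of queries, $X$ is uniformly distributed on the new interval. The letters $S$ and $F$ always refer to the current state.

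We say that a goal can be \emph{enforced} if for every constant $\alpha>0$ there are a constant $\beta>0$ and a deterministic polynomial-time query procedure with the following behavior for all large $n$. When started in a state with at least $\alpha n$ free vertices, the procedure either reports failure, or stops in a state that meets the goal and has at least $\beta n$ free vertices. The probability of failure is at most $2^{-\beta n}$.

A constant number of such procedures can be run one after another, and the result is again a procedure of this kind. We write \emph{w.h.p.} for ``with probability $1-2^{-\Omega(n)}$''. Whenever an event that is claimed to hold w.h.p.\ does not occur, the procedure reports failure. Constants never depend on the instance.

We need three simple tools. The first is the bounded differences inequality.

\begin{lemma}[\cite{McDiarmid89}]\label{lem:conc}
Suppose that a prescribed set of free vertices is queried, and that $Z$ is a function of the answers that changes by at most $D$ when one answer changes. Then $\Pr(|Z-\mathbb{E}Z|\geq\lambda n)\leq 2\exp(-2\lambda^2n/D^2)$ for all $\lambda>0$.
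\end{lemma}

\begin{lemma}\label{lem:rounds}
Suppose that a procedure works in rounds. In each round it chooses at most $k$ free vertices and a desired answer for each of them, and queries them. Call the round successful if all answers are as desired. If no run has more than $m$ successful rounds and $q\geq k2^{k+1}m$, then the procedure makes more than $q$ queries with probability at most $\exp(-q/(k2^{k+3}))$.
\end{lemma}

\begin{proof}
More than $q$ queries require at least $r=\lfloor q/k\rfloor+1$ rounds. Each round is successful with conditional probability at least $2^{-k}$. So the probability in question is at most $\Pr(B\leq m)$, where $B$ is binomial with parameters $r$ and $2^{-k}$. The mean $\mu$ of $B$ satisfies $\mu\geq q/(k2^k)\geq 2m$, and the Chernoff bound gives $\Pr(B\leq\mu/2)\leq e^{-\mu/8}$.\qed
\end{proof}

\begin{observation}\label{obs:greedy}
Let $A_1,\ldots,A_m$ be sets of size at most $j$, and let $F'$ be a set each of whose elements lies in at most $D$ of them. Then one can find $R\subseteq F'$ with $|R|\geq|F'|/(jD+1)$ that meets every $A_i$ in at most one element.
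\end{observation}

\begin{proof}
Choose the elements greedily. Each choice excludes at most $jD$ others.\qed
\end{proof}

\section{Local conditions}\label{sec:local}

We regard each free vertex $v$ as the Boolean variable $X(v)$. A \emph{$k$-DNF} is a disjunction of \emph{terms}, each of which is a conjunction of literals on at most $k$ distinct variables. The number of terms is not restricted. When we say that a function of $X$ \emph{depends on at most $j$ free vertices}, we mean that this holds on the current interval, and that the procedure knows these vertices and the truth table. Further queries preserve this.

The next lemma is a weak form of the simultaneous switching in~\cite{IMP12}. The split into wide and narrow formulas goes back to Furst, Saxe and Sipser~\cite{FSS84}.

\begin{lemma}\label{lem:dnf}
Let $k$ and $c$ be constants. Given at most $cn$ $k$-DNFs, it can be enforced that each of them depends on at most one free vertex.
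\end{lemma}

\begin{proof}
We first prove the statement with $2^k-1$ in place of one, by induction on $k$ and for all $c$. For $k=0$ the formulas are constant. Let $k\geq1$ and $|F|\geq\alpha n$. We ignore formulas that contain the empty term, as they are constant. For an integer $K$, let
$$D=\lceil 2ckK/\alpha\rceil\quad\text{and}\quad\rho=\frac{\alpha}{2(kKD+1)}.$$
Since $1/\rho$ is polynomial in $K$, we can fix $K$ so that
\begin{equation}\label{eq:K}
c\,(1-2^{-k})^{K-1}\leq\frac{\rho}{k2^{k+3}}.
\end{equation}

We go through the formulas in order and define a set $A_i$ for the $i$-th one. A variable is \emph{saturated} once it belongs to $D$ of the sets defined so far. From the $i$-th formula we greedily choose pairwise variable-disjoint terms without saturated variables, until $K$ terms are chosen or no further term is available. Let $A_i$ be the set of variables of the chosen terms. The formula is \emph{wide} if $K$ terms were chosen, and \emph{narrow} otherwise.

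Let $W$ be the final set of saturated variables. Then $|W|\leq cnkK/D\leq\alpha n/2$, and every variable lies in at most $D$ of the sets $A_i$. If the $i$-th formula is narrow, then each of its terms has a variable in $A_i\cup W$. By Observation~\ref{obs:greedy}, there is a set $R\subseteq F\setminus W$ with $|R|\geq\rho n$ that meets each $A_i$ at most once. We query all of $F\setminus R$.

Consider the wide formulas. Each has at least $K-1$ chosen terms that avoid $R$. Call the formula \emph{pending} if none of these terms is true, and let $Z$ be the number of pending formulas. The chosen terms of a formula are disjoint, so $\mathbb{E}Z\leq\rho n/(k2^{k+3})$ by~(\ref{eq:K}). One answer changes $Z$ by at most $D$. By Lemma~\ref{lem:conc}, w.h.p.\ $Z\leq\rho n/(k2^{k+2})$.

We now work in rounds. As long as some pending formula has no true term but has a term that is not yet false, we query the free variables of that term, with the desired answers making it true. Each pending formula accounts for at most one successful round. By Lemma~\ref{lem:rounds}, w.h.p.\ we make at most $\rho n/2$ queries. Afterwards all wide formulas are constant, and at least $\rho n/2$ vertices are free.

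Now suppose that the $i$-th formula is narrow. At most one variable $z$ of $A_i$ is free, and every term contains $z$ or a variable that has been queried. Substituting the answers and each of the two values of $z$, if $z$ exists, gives at most two $(k-1)$-DNFs. We apply the induction hypothesis to these at most $2cn$ formulas. Then every narrow formula depends on at most $1+2(2^{k-1}-1)=2^k-1$ free vertices, which completes the induction.

It remains to pass from $j=2^k-1$ free vertices to one. Suppose that $|F|\geq\alpha' n$ at this point, and let $A_i$ now be the set of at most $j$ vertices on which the $i$-th formula depends. At least half of the free vertices lie in at most $2cj/\alpha'$ of these sets. Observation~\ref{obs:greedy} gives a set of $\Omega(n)$ free vertices that meets each $A_i$ at most once. We query all other free vertices.\qed
\end{proof}

\section{Connected components}\label{sec:comp}

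Whether two vertices are connected in $G[X]$ may depend on long paths of free vertices. In this section we branch until it no longer does.

A \emph{cluster} is a component of $G[S]$. A state is \emph{anchored} if every component $Q$ of $G[S\cup F]$ with at least two free vertices contains a cluster in which every free vertex of $Q$ has a neighbor. We fix one such cluster and call it the \emph{hub} of $Q$.

The second phase of the following proof uses the fact that few vertices can touch two large clusters. This is a finite, adaptive counterpart of an idea that Aizenman, Kesten and Newman~\cite{AKN87} used in percolation theory.

\begin{lemma}\label{lem:anchor}
It can be enforced that the state is anchored.
\end{lemma}

\begin{proof}
Let $f\geq\alpha n$ be the initial number of free vertices, and let $d=128$. Two distinct free vertices are \emph{linked} if they are adjacent or have neighbors in a common cluster. Two free vertices lie in the same component of $G[S\cup F]$ exactly when they are joined by a sequence of links.

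The procedure will \emph{mark} some selected vertices. A cluster is marked if it contains a marked vertex, and a free vertex is \emph{covered} if it has a neighbor in a marked cluster. Clusters only grow, so a covered vertex stays covered as long as it is free.

In the first phase, as long as some free vertex $v$ is linked to at least $d$ uncovered free vertices, we query $v$. If $v\in X$, then the round is successful and we mark $v$. In that case the cluster of $v$ absorbs all clusters adjacent to $v$, so all vertices that were linked to $v$ become covered. Hence there are at most $f/d$ successful rounds. By Lemma~\ref{lem:rounds}, w.h.p.\ this phase makes at most $f/8$ queries.

Let $U$ be the set of uncovered free vertices after the first phase. Every free vertex is linked to fewer than $d$ vertices of $U$. We distinguish two cases.

\medskip
\noindent
{\bf Case 1.} $|U|\geq f/8$. In this case, links and clusters refer to the state at the end of the first phase. The vertices of $U$ have fewer than $df$ links in total, so at least $f/16$ of them have at most $16d$ links each. Among these we greedily choose a set $Y$ of at least $f/(16d)$ pairwise unlinked vertices, and we query all of $F\setminus Y$.

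Call $y\in Y$ \emph{lucky} if all vertices linked to $y$ are now discarded. This has probability at least $2^{-16d}$, and each answer affects fewer than $d$ vertices of $Y$. By Lemma~\ref{lem:conc}, w.h.p.\ at least $2^{-16d}|Y|/2=\Omega(n)$ vertices are lucky. We query the other vertices of $Y$.

The component of a lucky vertex $y$ in $G[S\cup F]$ now consists of $y$ and the clusters adjacent to it, because all other neighbors of this set are discarded. Thus every component has at most one free vertex, and the state is anchored.

\medskip
\noindent
{\bf Case 2.} $|U|<f/8$. We query all of $U$, after which every free vertex is covered. Then we run a second phase. As long as there are free vertices $u$ and $w$, equal or linked, such that $u$ has a neighbor in one marked cluster and $w$ has a neighbor in a different one, we query $u$ and $w$. The round is successful if $u,w\in X$, and then the two marked clusters merge.

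There are at most $f/d$ marked clusters, and no new marks are made. So there are at most $f/d$ successful rounds. By Lemma~\ref{lem:rounds} with $k=2$, w.h.p.\ the second phase makes at most $f/8$ queries, and at least $5f/8$ vertices remain free.

At the end, every free vertex is adjacent to exactly one marked cluster, and linked vertices are adjacent to the same one. Hence all free vertices of a component of $G[S\cup F]$ are adjacent to the same cluster, and the state is anchored.\qed
\end{proof}

In an anchored state, the $n^2$ values $\conn(u,v)$ are governed by only $n$ simple functions.

\begin{lemma}\label{lem:local}
Given an anchored state, one can compute in polynomial time a $1$-DNF $L_v$ and two $3$-DNFs for every $v\in V$, such that the following holds for all $X$ in the interval.
\begin{itemize}
\item[i)] $\conn(u,v)$ holds if and only if $u$ and $v$ lie in the same cluster, or they lie in the same component of $G[S\cup F]$ and both $L_u$ and $L_v$ are true.
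\item[ii)] The two $3$-DNFs of $v$ are equivalent to $\cyc(v)$ and $\odd(v)$, respectively.
\end{itemize}
\end{lemma}

\begin{proof}
Let $L_v$ be false if $v$ is discarded, $X(v)$ if $v$ is free, and true if $v$ is in a hub. If $v$ is in any other cluster, let $L_v$ be the disjunction of $X(w)$ over all free neighbors $w$ of that cluster.

Fix $X$ and a component $Q$ of $G[S\cup F]$, and let $P$ be the set of vertices $v$ of $Q$ for which $L_v$ is true. If $Q$ has at most one free vertex, then $P$ is empty or is all of $Q$. Otherwise $P$ consists of the hub, the free vertices of $Q$ that belong to $X$, and the clusters adjacent to these vertices. In both cases $P$ is empty or induces a connected subgraph of $G[X]$. Every other vertex of $Q$ that belongs to $X$ lies in a cluster with no neighbor in $X$, and such a cluster is a component of $G[X]$. This proves i).

Both $\cyc(v)$ and $\odd(v)$ are preserved when vertices are added to $X$. We claim that if one of them holds for $X$, then it holds for $S\cup T$ for some $T\subseteq X\cap F$ with $|T|\leq3$. The claim gives ii), since the terms can be found by trying all such sets $T$.

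The claim is clear if the component of $v$ in $G[X]$ has at most one free vertex. Otherwise this component is a set $P$ as above, and it contains a hub. We build a spanning tree of $G[P]$ rooted in the hub. Take a spanning tree of every cluster in $P$, attach every free vertex of $P$ to the hub, and attach every other cluster in $P$ to one of its free neighbors in $P$. Every path to the root contains at most one free vertex.

Every cycle is a symmetric difference of fundamental cycles of this tree. So if $v$ lies on a cycle, then it lies on a fundamental cycle, and if $G[P]$ is not bipartite, then some fundamental cycle is odd. The vertices of a fundamental cycle lie on two paths to the root. We let $T$ consist of the free vertices on these two paths and on the path from $v$ to the root.\qed
\end{proof}

The distribution of $X$ is symmetric under complementation. Exchanging the roles of selected and discarded vertices therefore gives both lemmas for $G-X$.

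\section{Graph minors}\label{sec:minor}

Fix a positive integer $h$. By a theorem of Mader~\cite{Mader67}, there is a positive integer $c$ such that every graph with $N$ vertices and no $K_h$ minor has at most $cN$ edges. Let $c'=c+4^c$. We need the following well-known consequence; see, e.g.,~\cite{Gajarsky17}.

\begin{observation}\label{obs:nbh}
In a graph with no $K_h$ minor, let $W$ and $Y$ be disjoint vertex sets. If the neighborhoods of the vertices of $Y$ are pairwise distinct subsets of $W$, then $|Y|\leq c'|W|+1$.
\end{observation}

\begin{proof}
Go through $Y$, and whenever the current vertex has two neighbors that are not yet adjacent, contract it into one of them. Each contraction adds an edge inside $W$, so there are at most $c|W|$ contractions. The neighborhoods of the other vertices of $Y$ are distinct cliques of the final graph on $W$. This graph is $2c$-degenerate, so it has at most $4^c|W|+1$ cliques, including the empty one.\qed
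\end{proof}

Unlike the previous lemmas, the next one is stated only for the initial state.

\begin{lemma}\label{lem:minor}
Starting from the state $(\emptyset,V)$, it can be enforced that $\minor_H$ is constant on the interval for every graph $H$ with at most $h$ vertices.
\end{lemma}

\begin{proof}
The goal is met as soon as $G[S]$ has a $K_h$ minor. Let $\rho=2^{-64c}/(256c)$, and fix an integer $D\geq64c$ with $32cc'h/D\leq\rho/16$. We greedily compute an edge-maximal spanning subgraph $M$ of $G$ of maximum degree at most $D$.

\medskip
\noindent
{\bf Case 1.} $M$ has at least $16cn$ edges. Let $R$ consist of the $\lfloor n/4\rfloor$ vertices of smallest degree in $M$. At most half of the edges of $M$ meet $R$, so $M-R$ has at least $8cn$ edges. We query $V\setminus R$. The expected number of edges of $M-R$ inside $X$ is at least $2cn$, and one answer changes this number by at most $D$. By Lemma~\ref{lem:conc}, w.h.p.\ $G[S]$ has more than $cn$ edges, and hence a $K_h$ minor.

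\medskip
\noindent
{\bf Case 2.} $M$ has fewer than $16cn$ edges. Let $W$ be the set of vertices of degree $D$ in $M$. Then $|W|\leq32cn/D$, and by maximality every edge of $G-W$ belongs to $M$. At least $n/2$ vertices have degree less than $64c$ in $M$, and they lie outside $W$. Among them we greedily find a set $Y$ of at least $n/(128c)$ vertices that is independent in $G$. We query $V\setminus Y$.

Call $y\in Y$ \emph{lucky} if all its selected neighbors lie in $W$. This has probability at least $2^{-64c}$. The answers on $W$ have no effect on luck, and any other answer affects fewer than $D$ vertices of $Y$. By Lemma~\ref{lem:conc}, w.h.p.\ at least $\rho n$ vertices are lucky. We query the other vertices of $Y$.

Partition the lucky vertices into \emph{classes} according to their sets of selected neighbors. As $Y$ is independent, later queries do not change these sets. As long as $G[S]$ has no $K_h$ minor, and some class has a free vertex and fewer than $h$ selected vertices, we query a free vertex of that class. The round is successful if the vertex is selected.

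Before each round, Observation~\ref{obs:nbh} applied to $G[S]$ shows that at most $c'|W|+1$ classes have a selected vertex. So the number of successful rounds is at most $h(c'|W|+1)+1$, which is at most $\rho n/8$ for large $n$. By Lemma~\ref{lem:rounds}, w.h.p.\ at least $\rho n/2$ vertices remain free.

Suppose that $G[S]$ has no $K_h$ minor at the end. Then every class with a free vertex has $h$ selected vertices. Let $X$ be in the interval, and consider the branch sets of a minor $H$ of $G[X]$ with at most $h$ vertices. Vertices of $X$ in the same class have the same neighborhood in $G[X]$. So if a branch set contains two of them, we can delete one. We may thus assume that the branch sets use at most $h$ vertices of each class, and after permuting the vertices within classes they use only selected ones. Hence $H$ is a minor of $G[X]$ if and only if it is a minor of $G[S]$.\qed
\end{proof}

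\section{One-dimensional properties}\label{sec:main}

We now combine the three previous sections.

\begin{theorem}\label{thm:partition}
For every one-dimensional sentence $\varphi$ there is an $\varepsilon>0$ such that the solutions of any instance with $n$ vertices can be partitioned into $O((2-\varepsilon)^n)$ intervals. Such a partition can be listed deterministically in time $O((2-\varepsilon)^n)$ and polynomial space.
\end{theorem}

\begin{proof}
We may assume that $n$ is large. The following procedure starts in the state $(\emptyset,V)$ and enforces that $\varphi$ is constant on the interval.

\medskip
\noindent
{\bf Step 1.} Apply Lemma~\ref{lem:minor}, with $h$ large enough for all minor atoms of $\varphi$.

\medskip
\noindent
{\bf Step 2.} Apply Lemma~\ref{lem:anchor}. Record the clusters, the components of $G[S\cup F]$, and the formulas of Lemma~\ref{lem:local}. Then do the same for $G-X$.

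\medskip
\noindent
{\bf Step 3.} Substitute the known answers into the $6n$ recorded formulas, and apply Lemma~\ref{lem:dnf} to them.

\medskip
\noindent
{\bf Step 4.} Go through the quantifier blocks of $\varphi$ from the inside out. For a block $\psi(x)=\exists y_1\ldots\exists y_r\,\theta(x,y_1,\ldots,y_r)$, use Lemma~\ref{lem:dnf} to enforce that $\psi(v)$ depends on at most one free vertex for every $v\in V$.

\medskip
\noindent
{\bf Step 5.} Query the free vertices on which $\varphi$ still depends.

\medskip
The equivalences recorded in Step~2 hold on the interval of the state in which they were recorded, and hence on all later intervals. So after Step~3, the value of every atom on every tuple of vertices depends on at most two free vertices.

We check that Step~4 can be carried out. The formula $\theta$ is a Boolean combination of a constant number of atoms and of blocks that have already been treated. For every tuple $(v,u_1,\ldots,u_r)$, the value $\theta(v,u_1,\ldots,u_r)$ therefore depends on at most $k$ free vertices, where $k$ is determined by $\varphi$. It can thus be written as a $k$-DNF. The disjunction of these over all $(u_1,\ldots,u_r)$ is a $k$-DNF for $\psi(v)$ of polynomial size. Since $\psi$ has at most one free variable, there are at most $n$ such formulas, and Lemma~\ref{lem:dnf} applies.

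After Step~4, the sentence $\varphi$ is a Boolean combination of treated blocks and minor atoms, so Step~5 makes a constant number of queries. Altogether we have run a constant number of enforcing procedures. Hence, for some $\beta>0$, the whole procedure fails with probability at most $2^{-\beta n}$, and otherwise it stops with at least $\beta n$ free vertices and $\varphi$ constant. In case of failure, we let it query all remaining vertices.

Consider the search tree obtained by following both answers to every query. The intervals of its leaves partition the subsets of $V$. A leaf without failure has an interval of size at least $2^{\beta n}$, so there are at most $2^{(1-\beta)n}$ such leaves. The other leaves correspond to the single sets $X$ on which the procedure fails, and there are at most $2^{(1-\beta)n}$ of these.

We traverse the tree depth first and output the interval of every leaf $(S,F)$ for which $S$ is a solution. Each node takes polynomial time, so any $\varepsilon>0$ with $2-\varepsilon>2^{1-\beta}$ works.\qed
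\end{proof}

For a general sentence there may be no efficient test for minimality. The next lemma avoids the need for one. It uses the subset-sum techniques of Bj\"orklund et al.~\cite{BHKK09,BHKK10}.

\begin{lemma}\label{lem:filter}
For every $\varepsilon>0$ there is an $\varepsilon'>0$ such that the minimal members of a given family $\mathcal{A}$ of $O((2-\varepsilon)^n)$ subsets of $V$ can be found in time $O((2-\varepsilon')^n)$.
\end{lemma}

\begin{proof}
Let $\gamma>0$ be a small constant and $\ell=\lfloor(1/2-\gamma)n\rfloor$. Call a set \emph{low} if its size is at most $\ell$, \emph{high} if its size is at least $n-\ell$, and \emph{middle} otherwise. There are at most $2^{\eta(1/2-\gamma)n}$ low sets, where $\eta$ is the binary entropy function.

Given a function on the low sets, we can compute for all low sets $A$ its sum over the subsets of $A$ and its sum over the low supersets of $A$. The usual dynamic program, which treats one vertex at a time, does this in polynomial time per low set. The symmetric statement holds for high sets. For every low set $A$, we compute the number $a(A)$ of members of $\mathcal{A}$ contained in $A$, and the number $b(A)$ of low members that contain $A$.

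We have to decide for each $X\in\mathcal{A}$ whether some $Y\in\mathcal{A}$ is a proper subset of $X$. If $X$ is low, this is the case exactly when $a(X)\geq2$. If $X$ is middle, we examine all $Z\subsetneq X$ with $|Z|\geq\ell$, and test whether $Z\in\mathcal{A}$, or $|Z|=\ell$ and $a(Z)>0$. For large $n$ there are at most $2^{\eta(3\gamma)n}$ such sets $Z$.

Now let $X$ be high. High sets $Y$ are detected by summing over the high subsets of $X$. For middle sets $Y$, we first mark all supersets of size $n-\ell$ of the middle members of $\mathcal{A}$, and then sum the marks over the high subsets of $X$. By inclusion--exclusion, the number of low members contained in $X$ is $\sum_{Z\subseteq V\setminus X}(-1)^{|Z|}b(Z)$. Since $V\setminus X$ is low, these sums can also be computed together for all high $X$.

Up to a polynomial factor, the total time is $2^{\eta(1/2-\gamma)n}+|\mathcal{A}|\,2^{\eta(3\gamma)n}$. For small enough $\gamma$ this proves the lemma.\qed
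\end{proof}

\begin{theorem}\label{thm:main}
For every one-dimensional sentence $\varphi$ there is an $\varepsilon>0$ such that the following holds for all instances with $n\geq1$ vertices.
\begin{itemize}
\item[i)] There are at most $(2-\varepsilon)^n$ minimal solutions and at most $(2-\varepsilon)^n$ maximal solutions, and both families can be enumerated in time $O((2-\varepsilon)^n)$.
\item[ii)] The solutions of any given size can be counted in time $O((2-\varepsilon)^n)$ and polynomial space. For given vertex weights, one of minimum or maximum weight can be found with $O((2-\varepsilon)^n)$ arithmetic operations.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\mathcal{A}$ be the family of the smallest sets of the intervals in Theorem~\ref{thm:partition}. Every member of $\mathcal{A}$ is a solution, and every solution contains a member of $\mathcal{A}$. So the minimal solutions are exactly the minimal members of $\mathcal{A}$, and Lemma~\ref{lem:filter} finds them. Their number is $O((2-\varepsilon)^n)$ and is also less than $2^n$, so decreasing $\varepsilon$ removes the constant factor. For maximal solutions we use the complements of the largest sets of the intervals.

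For ii), the interval of $(S,F)$ contains $\binom{|F|}{s-|S|}$ sets of size $s$, and the lightest and heaviest of them are found by sorting $F$. Polynomial factors are absorbed by decreasing $\varepsilon$.\qed
\end{proof}

If minimality or maximality can be tested in polynomial time, then Lemma~\ref{lem:filter} is not needed and the enumeration uses polynomial space. We list some cases for which we know of no earlier bound below $2^n$.

\begin{corollary}\label{cor:examples}
For each of the following families there is an $\varepsilon>0$ such that, on $n$ vertices, the family has at most $(2-\varepsilon)^n$ members and can be enumerated in time $O((2-\varepsilon)^n)$:
\begin{itemize}
\item[i)] the maximal irredundant sets of a graph;
\item[ii)] the minimal connected feedback vertex sets, minimal connected subset feedback vertex sets, and minimal connected odd cycle transversals of a graph;
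\item[iii)] for a fixed minor-closed class $\mathcal{C}$, such as the planar graphs, the maximal sets that induce a graph in $\mathcal{C}$, and the minimal connected sets whose deletion leaves a graph in $\mathcal{C}$;
\item[iv)] for fixed $k$, the minimal connected sets of a graph that meet all edges of a given hypergraph of rank $k$ on the same vertices.
\end{itemize}
\end{corollary}

\begin{proof}
The sentence for i) was given in Section~\ref{sec:defs}. For ii), combine the connectivity of $G[X]$ with the requirement that no vertex, or no terminal, lies on a cycle of $G-X$, or that no component of $G-X$ has an odd cycle. For iii), the class $\mathcal{C}$ has finitely many excluded minors~\cite{RS04}. The deletion sets are the complements of the maximal sets $X$ with $G[X]\in\mathcal{C}$ and $G-X$ connected. For iv), represent the hyperedges by a $k$-ary relation and use one universal block.\qed
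\end{proof}

\section{Lower bounds}\label{sec:lower}

The constant $\varepsilon$ has to depend on the sentence. Indeed, a disjoint union of copies of $K_{2r}$ has $\binom{2r}{r}^{n/(2r)}$ maximal sets that contain no $K_{r+1}$. We next show that two natural extensions of the logic lose the saving altogether.

The first example is a close relative of connected domination. Call $X$ a \emph{relay set} if any two vertices at distance two have a common neighbor in $X$. This is a first-order property with three variables. The quantifier for the common neighbor leaves two variables free.

\begin{proposition}\label{prop:two}
There are graphs with $2^{n-o(n)}$ minimal relay sets.
\end{proposition}

\begin{proof}
For a positive integer $r$, let $s=4^r$ and construct $G$ as follows:
\begin{itemize}
\item take $s$ disjoint blocks $B_1,\ldots,B_s$, each with $2r$ vertices numbered $1,\ldots,2r$;
\item for every $i$, add a vertex $a_i$ adjacent to all of $B_i$;
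\item for every $J\subseteq\{1,\ldots,2r\}$ of size $r+1$, add a vertex $b_J$ adjacent to the vertices with numbers in $J$ in all blocks;
\item add adjacent vertices $p$ and $q$, join both to all block vertices, join $p$ to all $a_i$ and $q$ to all $b_J$, and attach a pendant vertex to each of $p$ and $q$.
\end{itemize}
The pendant vertices force $p$ and $q$ into every relay set. The only pairs at distance two that have neither $p$ nor $q$ as a common neighbor are the pairs $a_i,b_J$. Their sets of common neighbors are exactly the $(r+1)$-subsets of the blocks. So the minimal relay sets consist of $p$, $q$ and $r$ vertices of each block. Their number is $\binom{2r}{r}^s\geq(4^r/(2r+1))^s$. Since $n=2rs+O(s)$, this is $2^{n-O(n\log r/r)}$.\qed
\end{proof}

\begin{proposition}\label{prop:sets}
There is a sentence $\exists Y_1\ldots\exists Y_C\,\psi$, where $Y_1,\ldots,Y_C$ range over vertex sets and $\psi$ is one-dimensional, that has $\binom{n}{\lceil n/2\rceil}$ minimal solutions on suitable instances.
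\end{proposition}

\begin{proof}
For some constant $C$, the condition $|X|\geq n/2$ is computed by a circuit with at most $Cn$ binary NAND gates. Name the gates by pairs $(v,i)$ with $v\in V$ and $1\leq i\leq C$, name the inputs by the pairs $(v,0)$, and put $Y_0=X$. A constant number of ternary relations describe the wires, and unary relations identify the output gate. A single universal block can state that the memberships $v\in Y_i$ give the correct gate values and that the output is true. The solutions are then the sets of size at least $n/2$.\qed
\end{proof}

Finally we turn to two of the problems from the introduction. The largest lower bounds we know of are $105^{n/10}\approx1.5926^n$ for minimal feedback vertex sets~\cite{FGPR08} and $\Omega(1.4890^n)$ for minimal connected dominating sets~\cite{AFGLM22}. Both can be improved by counting spanning trees.

\begin{lemma}[\cite{McKay83,Lyons05}]\label{lem:trees}
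Let $d\geq3$, and consider a sequence of connected $d$-regular graphs whose girth tends to infinity. A graph with $N$ vertices in this sequence has $(\sigma_d+o(1))^N$ spanning trees, where $\sigma_d=(d-1)^{d-1}/(d^2-2d)^{d/2-1}$.
\end{lemma}

\begin{theorem}\label{thm:lower}
There are arbitrarily large graphs with at least $1.6219^n$ minimal feedback vertex sets, and arbitrarily large graphs with at least $1.5276^n$ minimal connected dominating sets.
\end{theorem}

\begin{proof}
Let $H$ be a connected $5$-regular graph with $N$ vertices and large girth. It has $(\sigma+o(1))^N$ spanning trees, where $\sigma=256/15^{3/2}$.

For the first statement, let $G$ contain two adjacent copies of every vertex of $H$. For every edge $e=uv$ of $H$, add a vertex $w_e$ adjacent to both copies of $u$ and both copies of $v$. Then $n=9N/2$. Take a spanning tree $T$ of $H$, one copy of every vertex, and the vertices $w_e$ with $e\in E(T)$. They induce a subdivision of $T$. Adding another vertex $w_e$ closes a cycle, and adding the second copy of a vertex closes a triangle. So the complement of this set is a minimal feedback vertex set. Different choices give different sets, so there are at least $(2\sigma+o(1))^N$ of them, and $(2\sigma)^{2/9}>1.6219$.

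For the second statement, let $G$ be obtained by subdividing every edge $e$ of $H$ by a vertex $w_e$, so that $n=7N/2$. For a spanning tree $T$, the set $V(H)\cup\{w_e\mid e\in E(T)\}$ is a connected dominating set. Choose a minimal one, $D_T$, inside it. If $w_e\notin D_T$ for some $e\in E(T)$, then $D_T$ lies on one side of $w_e$ in the subdivision of $T$, and the end of $e$ on the other side is not dominated. Hence $D_T$ determines $T$. There are at least $(\sigma+o(1))^N$ minimal connected dominating sets, and $\sigma^{2/7}>1.5276$.\qed
\end{proof}

\section{Conclusions}

Theorem~\ref{thm:main} reduces the task of proving a bound below $2^n$ to writing down the definition of the sets in a suitable form. Propositions~\ref{prop:two} and~\ref{prop:sets} show that neither a second free variable nor hidden set variables can be allowed in general. The theorem says little about the true growth rates. For maximal irredundant sets in particular, it would be good to have a bound with a base visibly smaller than $2$. For minimal feedback vertex sets, Theorem~\ref{thm:lower} shows that the previously known construction from disjoint small graphs is not extremal, and we do not know whether any disjoint union of copies of a fixed graph is.

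It is also natural to ask which further atoms can be added. Does Theorem~\ref{thm:partition} remain true with an atom saying that $G[X]$ is $k$-connected, or that it is perfect? Finally, our formulas count neighbors only up to a constant. We leave open whether the bound on the number of minimal solutions extends to conditions that compare the number of neighbors of a vertex in $X$ with its degree.

\end{document}
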